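\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{C_{\ell}^{3-}}
\newcommand{\Trec}{T_{\mathrm{rec}}}
\newcommand{\ex}{\mathrm{ex}_{\ell_p}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Tight cycles minus one edge in every $\ell_p$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell_p$-norm of a $3$-graph is the sum of the $p$-th powers of its codegrees. For every real $p\ge1$ and every $\ell\ge5$ not divisible by $3$, we determine the $\ell_p$-norm Tur\'an density of the tight $\ell$-cycle minus one edge. This solves a problem of Bodn\'ar--Deng--Hou--Liu--Zhao, who settled the case $p=2$. The density is attained by an iterated blowup of a triple, which is balanced up to a threshold $p_*\in[3,4)$ and unbalanced beyond it. For every $p>1$ we also prove stability and find the exact recursive structure of large extremal $3$-graphs, which determines the Tur\'an number up to an additive $O(n)$. The proofs do not use a computer.
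\end{abstract}

\section{Introduction}

A \textbf{$3$-graph} $\cH$ is a family of $3$-subsets, called edges, of a finite set $V(\cH)$. For distinct vertices $u,v$, let $N(uv)\coloneqq\{w\colon uvw\in\cH\}$, and let $d(uv)\coloneqq|N(uv)|$ be their \textbf{codegree}. For real $p\ge1$, the \textbf{$\ell_p$-norm} of $\cH$ is
\[
\norm{\cH}_p\coloneqq\sum_{uv\in\binom{V(\cH)}{2}}d(uv)^p .
\]
In particular, $\norm{\cH}_1=3|\cH|$. Given a family $\cF$ of $3$-graphs, the \textbf{$\ell_p$-norm Tur\'an number} $\ex(n,\cF)$ is the largest value of $\norm{\cH}_p$ over $n$-vertex $3$-graphs with no subgraph in $\cF$. The $3$-graphs attaining it are called \textbf{extremal}. The \textbf{$\ell_p$-norm Tur\'an density} is
\[
\pi_{\ell_p}(\cF)\coloneqq\lim_{n\to\infty}\frac{\ex(n,\cF)}{n^{p+2}} .
\]
Problems of this kind go back to Caro--Yuster~\cite{CY00} for graphs and to Balogh--Clemen--Lidick\'y~\cite{BCL22a,BCL22b} for hypergraphs.

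The \textbf{tight $\ell$-cycle minus one edge} $\Cl$ has vertex set $[\ell]$, and its edges are the consecutive triples of the sequence $1,2,\dots,\ell,1$. We write $K_4^{3-}$ for $C_4^{3-}$. If $3\mid\ell$, then $\Cl$ is $3$-partite and all its densities vanish by a theorem of Erd\H{o}s~\cite{Erd64}. For the other lengths, lower bounds come from the following construction (see~\cite{MPS11}).

Let $\cK[V_1,V_2,V_3]$ be the complete $3$-partite $3$-graph with parts $V_1,V_2,V_3$. A \textbf{$\Trec$-construction} either has at most two vertices, or arises from $\cK[V_1,V_2,V_3]$, with all parts non-empty, by placing a $\Trec$-construction in each part. Let $t_p(n)$ be the largest $\ell_p$-norm of an $n$-vertex $\Trec$-construction.

For $\ell\ge5$ with $3\nmid\ell$, these constructions were known to be asymptotically optimal for two values of $p$. For $p=1$, Balogh--Luo~\cite{BL24} proved this for large $\ell$. Lidick\'y--Mattes--Pfender~\cite{LMP24} and, independently, Bodn\'ar--Le\'on--Liu--Pikhurko~\cite{BLLP24} covered all lengths and also obtained structural results. For $p=2$, Bodn\'ar--Deng--Hou--Liu--Zhao~\cite{BDHLZ25} proved that $\pi_{\ell_2}(\Cl)=1/26$, together with a stability theorem. Very recently, Dvo\v{r}\'ak--Lidick\'y--Pfender--Volec~\cite{DLPV26} obtained the same $\ell_2$-density when $K_4^{3-}$ and the full tight $5$-cycle are forbidden. Apart from~\cite{BL24}, all these works rely on flag algebra computations.

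In~\cite[Problem~6.1]{BDHLZ25} the authors ask for $\pi_{\ell_p}(\Cl)$ for all integers $p\ge3$. We answer this question, and extend both parts of their theorem to real exponents. Put
\begin{equation}\label{eq:lambda}
\lambda_p\coloneqq\max_{t\ge1}\frac{t^p+2t}{(t+2)^{p+2}-t^{p+2}-2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\ell\ge5$ with $3\nmid\ell$, and let $p\ge1$ be real.
\begin{enumerate}
\item We have $\pi_{\ell_p}(\Cl)=\lambda_p$.
\item If $p>1$, then for every $\eps>0$ there are $\delta>0$ and $n_0$ such that every $\Cl$-free $3$-graph $\cH$ on $n\ge n_0$ vertices with $\norm{\cH}_p\ge(\lambda_p-\delta)n^{p+2}$ differs from a $\Trec$-construction in at most $\eps n^3$ triples.
\end{enumerate}
\end{theorem}

The parameter $t$ in~\eqref{eq:lambda} corresponds to splitting in the ratio $1:1:t$ at every level. Lemma~\ref{lem:opt} gives a threshold $p_*\in[3,4)$ such that
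\[
\lambda_p=\frac{1}{3^{p+1}-1}\quad\text{for }1\le p\le p_*,
\qquad
\lambda_p>\frac{1}{3^{p+1}-1}\quad\text{for }p>p_* .
\]
Thus $\pi_{\ell_3}(\Cl)=1/80$, while the balanced construction is not optimal for any $p\ge4$.

Our second theorem is exact. It is new already for $p=2$. Its counterparts for $p=1$ are in~\cite{BLLP24,LMP24}.

\begin{theorem}\label{thm:exact}
Let $\ell\ge5$ with $3\nmid\ell$, let $p>1$, and let $n$ be sufficiently large. Every extremal $\Cl$-free $3$-graph $\cH$ on $n$ vertices has a partition into non-empty sets $V_1,V_2,V_3$ such that
\[
\cH=\cK[V_1,V_2,V_3]\cup\cH[V_1]\cup\cH[V_2]\cup\cH[V_3]
\]
and each $\cH[V_i]$ is extremal. Consequently,
\[
t_p(n)\le\ex(n,\Cl)\le t_p(n)+O(n).
\]
If $2\le p\le3$, then the sizes of $V_1,V_2,V_3$ differ by at most one.
\end{theorem}

For $p\ge2$ the error term $O(n)$ is best possible (see Section~\ref{sec:remarks}).

As in~\cite{BDHLZ25,BLLP24,LMP24}, we first pass to $\{K_4^{3-},C_5^{3-}\}$-free $3$-graphs. The proofs then have three steps.
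\begin{enumerate}
\item To every vertex we attach an oriented graph whose degrees bound the codegrees of $\cH$. We complete it to a random tournament and apply Landau's inequalities for score sequences. This yields a family of sharp inequalities (Proposition~\ref{prop:key}), one of which gives the density.
\item If that inequality is nearly tight, then for some edge $xyz$ the sets $N(yz),N(xz),N(xy)$ cover almost all vertices and span an almost complete $3$-partite $3$-graph. This gives stability.
\item We determine the best ways of adding one vertex to a nearly extremal $3$-graph. This leads to the exact result.
\end{enumerate}
Tournaments were brought to this problem by Balogh--Luo~\cite{BL24}, who use a single tournament in which all edges of $\cH$ are cyclic triangles. Our oriented graphs are defined differently, and they exist already when $\ell=5$. The case $p=1$ of step~(i) compares the edges of a graph with the pairs having a common neighbor, as does a lemma of Graham on the tight $5$-cycle (see~\cite[Lemma~10]{DLPV26}). Reading a partition off one edge, and comparing bad edges with missing triples, are ideas taken from~\cite{BLLP24,LMP24}.

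Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:key} the main inequality. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:density} and~\ref{sec:stability}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell\ge5$ with $3\nmid\ell$ and $p\ge1$ are fixed. We set $q\coloneqq p+1$ and $\cF\coloneqq\{K_4^{3-},C_5^{3-}\}$. The \textbf{link} of a vertex $v$ is the graph $L_{\cH}(v)\coloneqq\{xy\colon vxy\in\cH\}$. The complete bipartite graph with parts $X,Y$ is denoted by $K[X,Y]$. For $a,b,c>0$, let
\begin{align*}
P(a,b,c)&\coloneqq abc\,(a^{p-1}+b^{p-1}+c^{p-1}),\\
Q(a,b,c)&\coloneqq(a+b+c)^{p+2}-a^{p+2}-b^{p+2}-c^{p+2}.
\end{align*}

Fix a partition $V(\cH)=V_1\cup V_2\cup V_3$. A triple is \textbf{transversal} if it meets all three parts. Let $M$ be the set of \textbf{missing} triples, that is, transversal non-edges. Let $B$ be the set of \textbf{bad} edges, that is, edges meeting exactly two parts.

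\begin{fact}\label{fact:basic}
Changing one triple of an $n$-vertex $3$-graph changes its $\ell_p$-norm by at most $3pn^{p-1}$. If $B=M=\emptyset$, then
\[
\norm{\cH}_p=P(|V_1|,|V_2|,|V_3|)+\sum_{i\in[3]}\norm{\cH[V_i]}_p,
\]
and $\cH$ is $\Cl$-free provided that every $\cH[V_i]$ is.
\end{fact}

To see the last claim, note that consecutive edges of $\Cl$ share a pair. So a copy lies inside one part or inside $\cK[V_1,V_2,V_3]$. In the second case the sequence $1,\dots,\ell,1$ visits the three parts cyclically, which forces $3\mid\ell$.

The next reduction is standard; see~\cite[Section~2]{BDHLZ25}.

\begin{lemma}\label{lem:removal}
Every $n$-vertex $\Cl$-free $3$-graph can be made $\cF$-free by deleting $o(n^3)$ edges.
\end{lemma}

\begin{proof}
Identifying the vertices $2$ and $5$ gives a homomorphism $C_5^{3-}\to K_4^{3-}$. The sequence $1,3,2,4,3,5,4,1$ gives a homomorphism $C_7^{3-}\to C_5^{3-}$. Repeating the first three vertices gives a homomorphism $C_{k+3}^{3-}\to C_k^{3-}$. Hence $\Cl$ lies in a blowup of each $F\in\cF$. By~\cite{Erd64}, a $\Cl$-free $3$-graph therefore has $o(n^{|V(F)|})$ copies of $F$. By the hypergraph removal lemma (see~\cite{Gow07}), they can all be destroyed by deleting $o(n^3)$ edges.
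\end{proof}

In a tournament on $m$ vertices, the out-degrees of any $k$ vertices sum to at least $\binom k2$, with equality for $k=m$ (Landau~\cite{Lan53}). Thus the out-degree sequence is majorized by $(0,1,\dots,m-1)$, and Karamata's inequality gives the following.

\begin{fact}\label{fact:landau}
If $T$ is a tournament on $m$ vertices and $\varphi$ is convex on $[1,m]$, then
\[
\sum_{v\in V(T)}\varphi\bigl(1+d_T^+(v)\bigr)\le\sum_{k=1}^m\varphi(k).
\]
\end{fact}

We now optimize the part ratios. Let $\lambda$ be the supremum of $P/Q$ over positive triples, and put $\theta\coloneqq(p+2)\lambda$ and $\rho\coloneqq1-\lambda<1$. Note that $P/Q$ is invariant under scaling. A positive triple is \textbf{optimal} if its sum is $1$ and it satisfies $P=\lambda Q$.

\begin{lemma}\label{lem:opt}
The following statements hold.
\begin{enumerate}
\item We have $\frac{P(a,b,c)}{Q(a,b,c)}\le\frac32\cdot\frac{\min\{a,b,c\}}{a+b+c}$. Hence optimal triples exist, and their entries are at most $\rho$.
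\item Every optimal triple $(a,b,c)$ satisfies $ab^p+a^pb+pabc^{p-1}=\theta(1-c^q)$.
\item The two smallest entries of an optimal triple are equal. Hence $\lambda=\lambda_p$.
\item There is $p_*\in[3,4)$ such that $\lambda_p=1/(3^{p+1}-1)$ if and only if $p\le p_*$. For $p\le3$, the only optimal triple is $(1/3,1/3,1/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a\le b\le c$ and $a+b+c=1$, then $P\le3abc$ and $Q\ge1-a^2-b^2-c^2\ge2bc$. By compactness the supremum is attained. Every entry of an optimal triple is at least $2\lambda/3$, and so at most $1-4\lambda/3$.

(ii) The function $\Phi\coloneqq P-\lambda Q$ is non-positive and vanishes at optimal triples. The stated identity is $\partial\Phi/\partial c=0$.

(iii) For a positive triple $x=(x_1,x_2,x_3)$ with sum $1$ we have $\partial_i\Phi(x)=\psi_x(x_i)-\theta$, where
\[
\psi_x(y)\coloneqq P(x)y^{-1}+(p-1)x_1x_2x_3\,y^{p-2}+\theta y^q .
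\]
This is a strictly convex function of $\log y$. So an optimal $x$ has at most two distinct entries. Suppose that $x_1=x_2>x_3$. Then $\psi_x(x_1)=\psi_x(x_3)$ gives $\psi_x'(x_1)>0$. Put $x(\tau)\coloneqq(x_1+\tau,x_1-\tau,x_3)$. By continuity,
\[
\frac{d}{d\tau}\Phi(x(\tau))=\psi_{x(\tau)}(x_1+\tau)-\psi_{x(\tau)}(x_1-\tau)>0
\]
for all small $\tau>0$. This contradicts $\Phi\le0=\Phi(x)$.

(iv) At $t=1$ the ratio in~\eqref{eq:lambda} equals $1/(3^{p+1}-1)$. For fixed $t>1$, consider the following function of $p\in\mathbb R$:
\begin{align*}
h_t(p)&\coloneqq(t+2)^{p+2}-t^{p+2}-2-(3^{p+1}-1)(t^p+2t)\\
&=(2t-2)-(t^2-1)t^p-6t\cdot3^p+(t+2)^2(t+2)^p-3(3t)^p .
\end{align*}
Both $t$ and $3$ lie strictly between $1$ and $t+2$, and $t+2<3t$. So the coefficients, ordered by base, change sign three times. By Descartes' rule of signs for exponential sums, $h_t$ has at most three real zeros. We have $h_t(-1)=h_t(0)=0$ and
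\[
h_t(3)=10(t-1)^2(t^2-2t+3)>0,
\]
while $h_t(p)<0$ for large $p$. Hence there is $p(t)>3$ such that $h_t$ is positive on $(0,p(t))$ and negative on $(p(t),\infty)$. Take $p_*\coloneqq\inf_{t>1}p(t)$. Since $h_2(4)=-810$, we have $p_*<4$.
\end{proof}

\section{An inequality for codegrees}\label{sec:key}

In this section, $\cH$ is an $\cF$-free $3$-graph on an $n$-set $V$. For distinct $u,v,z\in V$, call $v$ an \textbf{apex} of $\{u,v,z\}$ if $N(vu)\cap N(vz)\ne\emptyset$. In other words, $u$ and $z$ have a common neighbor in the link of $v$.

\begin{lemma}\label{lem:apex}
An edge of $\cH$ has no apex, and every triple has at most one apex.
\end{lemma}

\begin{proof}
Let $v$ be an apex of $\{u,v,z\}$, and take $y\in N(vu)\cap N(vz)$. If $uvz\in\cH$, then $uvz,uvy,vyz$ form a $K_4^{3-}$. Now suppose that $u$ is also an apex, and take $x\in N(uv)\cap N(uz)$. Then $x,y\notin\{u,v,z\}$, and $zxu,xuv,uvy,vyz$ are edges. They form a $C_5^{3-}$ if $x\ne y$, and a $K_4^{3-}$ if $x=y$.
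\end{proof}

For $u\in V$, define a digraph $D_u$ on $V\setminus\{u\}$ by putting an arc from $v$ to $z$ whenever $v$ is an apex of $\{u,v,z\}$. By Lemma~\ref{lem:apex}, no pair carries two opposite arcs. For $v\ne u$, let
\[
R(u,v)\coloneqq\{u\}\cup N^+_{D_u}(v),\qquad
\alpha(u,v)\coloneqq|R(u,v)|,\qquad
\beta(u,v)\coloneqq n-d^-_{D_u}(v).
\]
Then $1\le\alpha(u,v)<\beta(u,v)\le n$. For an edge $uvw$, let $s(uvw)\coloneqq d(uv)+d(uw)+d(vw)$.

\begin{lemma}\label{lem:degrees}
Let $uvw\in\cH$. Then $N(uv),N(uw),N(vw)$ are pairwise disjoint, $N(vw)\subseteq R(u,v)$, and $s(uvw)\le\beta(u,v)$.
\end{lemma}

\begin{proof}
The three sets are disjoint because $uvw$ has no apex. Let $z\notin\{u,v\}$. If $z\in N(vw)$, then $w\in N(vu)\cap N(vz)$, so $v$ is an apex of $\{u,v,z\}$. This proves the inclusion. Similarly, if $z\in N(uw)$, then $u$ is an apex of $\{u,v,z\}$. If $z\in N(uv)$, then this triple is an edge. By Lemma~\ref{lem:apex}, in none of the three cases is $z$ an apex. So the three sets contain no in-neighbor of $v$ in $D_u$.
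\end{proof}

Call $\varphi\colon[1,n]\to[0,\infty)$ \textbf{admissible} if it is convex and non-decreasing. For integers $1\le i<j\le n$, let
\[
\overline\varphi(i,j)\coloneqq\frac1{j-i}\sum_{k=i}^{j-1}\varphi(k).
\]
This average is non-decreasing in both $i$ and $j$. An \textbf{ordered edge} is an ordered triple $(u,v,w)$ with $uvw\in\cH$.

\begin{proposition}\label{prop:key}
For every admissible $\varphi$,
\begin{equation}\label{eq:key}
\sum_{(u,v,w)}\frac{\overline\varphi\bigl(d(vw),s(uvw)\bigr)}{d(uv)}
\le\sum_{(u,v,w)}\frac{\overline\varphi\bigl(\alpha(u,v),\beta(u,v)\bigr)}{d(uv)}
\le n\sum_{k=1}^{n-1}\varphi(k),
\end{equation}
where $(u,v,w)$ runs over the ordered edges of $\cH$. The first inequality holds term by term.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:degrees} and the monotonicity of $\overline\varphi$. An ordered pair $(u,v)$ extends to exactly $d(uv)$ ordered edges. So for the second inequality it suffices to show that every $u\in V$ satisfies
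\begin{equation}\label{eq:local}
\sum_{v\ne u}\overline\varphi\bigl(\alpha(u,v),\beta(u,v)\bigr)\le\sum_{k=1}^{n-1}\varphi(k).
\end{equation}
Order $V\setminus\{u\}$ uniformly at random. Extend $D_u$ to a tournament $T$ by directing each non-adjacent pair from its earlier to its later vertex. A vertex $v$ has $\beta(u,v)-\alpha(u,v)-1$ non-neighbors in $D_u$, and its position relative to them is uniform. Hence $1+d_T^+(v)$ is uniformly distributed on $\{\alpha(u,v),\dots,\beta(u,v)-1\}$. The left side of~\eqref{eq:local} is therefore the expectation of $\sum_v\varphi(1+d^+_T(v))$, and Fact~\ref{fact:landau} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(i)}\label{sec:density}

For an edge $e$ whose three pairs have codegrees $a,b,c$, define
\[
\omega(e)\coloneqq\frac{P(a,b,c)}{abc}=a^{p-1}+b^{p-1}+c^{p-1},
\qquad
W(e)\coloneqq\frac{Q(a,b,c)}{abc}.
\]
Double counting and the definition of $\lambda$ give
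\begin{equation}\label{eq:omega}
\norm{\cH}_p=\sum_{e\in\cH}\omega(e)\qquad\text{and}\qquad\omega(e)\le\lambda W(e).
\end{equation}
The function $\varphi_p(x)\coloneqq(x+1)^q-x^q=q\int_0^1(x+t)^p\,dt$ is admissible because $p\ge1$. It satisfies
\begin{equation}\label{eq:phibar}
\overline\varphi_p(i,j)=\frac{j^q-i^q}{j-i}=q\int_0^1\bigl(ti+(1-t)j\bigr)^p\,dt .
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\cH$ be an $n$-vertex $\cF$-free $3$-graph. For $\varphi=\varphi_p$, the six orderings of an edge $e$ contribute exactly $W(e)$ to the first sum in~\eqref{eq:key}. Consequently,
\[
\norm{\cH}_p\le\lambda\sum_{e\in\cH}W(e)\le\lambda\,(n^{p+2}-n).
\]
\end{lemma}

\begin{proof}
Let $e=uvw$, $a=d(vw)$, $b=d(uw)$, $c=d(uv)$ and $s=a+b+c$. The two orderings that begin with $u$ contribute
\[
\frac{s^q-a^q}{b+c}\Bigl(\frac1b+\frac1c\Bigr)=\frac{as^q-a^{q+1}}{abc}.
\]
Adding the corresponding terms for $v$ and $w$ gives $W(e)$. The last expression in~\eqref{eq:key} equals $n(n^q-1)$, so the bound follows from~\eqref{eq:omega}.
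\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Fact~\ref{fact:basic} and Lemmas~\ref{lem:removal} and~\ref{lem:finite} give
\[
t_p(n)\le\ex(n,\Cl)\le(\lambda+o(1))n^{p+2}.
\]
Let $\tau\coloneqq\liminf t_p(n)/n^{p+2}$. Splitting the vertices according to an optimal triple $(a,b,c)$ shows that $\tau\ge P(a,b,c)+\tau\,(1-Q(a,b,c))$. Hence $\tau\ge\lambda$. Finally, $\lambda=\lambda_p$ by Lemma~\ref{lem:opt}~(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(ii)}\label{sec:stability}

In this section and the next, $p>1$. We work with sequences of $3$-graphs whose orders $n$ tend to infinity, and we suppress the index. A sequence $\cH$ is \textbf{near-extremal} if its members are $\Cl$-free and $\norm{\cH}_p=(\lambda+o(1))n^{p+2}$. A sequence of partitions $V(\cH)=V_1\cup V_2\cup V_3$ is a \textbf{good partition} if
\begin{itemize}
\item $(|V_1|,|V_2|,|V_3|)/n$ converges to an optimal triple,
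\item $|B|+|M|=o(n^3)$, and
\item each $\cH[V_i]$ is near-extremal.
\end{itemize}

\begin{lemma}\label{lem:partition}
Every near-extremal sequence has a subsequence with a good partition.
\end{lemma}

\begin{proof}
Deleting $o(n^3)$ edges does not affect the statement, so by Lemma~\ref{lem:removal} we may assume that $\cH$ is $\cF$-free. By Lemma~\ref{lem:finite}, all three expressions in~\eqref{eq:key} equal $(1+o(1))n^{p+2}$ when $\varphi=\varphi_p$, and
\begin{equation}\label{eq:slack}
\sum_{e\in\cH}\bigl(\lambda W(e)-\omega(e)\bigr)=o(n^{p+2}).
\end{equation}
Fix $\eps\in(0,1/4)$. Implied constants may depend on $\eps$.

\medskip\noindent\emph{Step 1: many edges are large.}
Call an edge $e$ \textbf{large} if $s(e)>(1-\eps)n$ and its three codegrees are at least $\lambda n/4$. We show that there are $\Omega(n^3)$ large edges.

Let $\varphi$ agree with $\varphi_p$ up to $(1-\eps)n$ and follow the tangent line from there on. Then $\varphi$ is admissible and $\varphi\le\varphi_p$. Since $p>1$, we have $\varphi_p''=\Omega(n^{p-2})$ on $[n/2,n]$. Thus $\varphi_p(k)-\varphi(k)=\Omega(n^p)$ for $(1-\eps/2)n\le k\le n$, and so $\sum_{k<n}\varphi(k)\le(1-\Omega(1))n^q$. For this $\varphi$, an edge with $s(e)\le(1-\eps)n$ still contributes $W(e)$ to the first sum in~\eqref{eq:key}, and all other contributions are non-negative. Hence
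\[
\sum_{e\colon s(e)\le(1-\eps)n}\omega(e)\le(\lambda-\Omega(1))n^{p+2}.
\]
By~\eqref{eq:slack}, the edges with $\omega(e)\le\lambda W(e)/2$ have total $\omega$-weight $o(n^{p+2})$. As $\omega(e)\le3n^{p-1}$, there are $\Omega(n^3)$ edges with $s(e)>(1-\eps)n$ and $\omega(e)>\lambda W(e)/2$. By Lemma~\ref{lem:opt}~(i), the codegrees of such an edge are at least $\lambda s(e)/3\ge\lambda n/4$.

\medskip\noindent\emph{Step 2: few edges are deficient.}
Call an edge \textbf{deficient} if one of its orderings $(u,v,w)$ satisfies $\alpha(u,v)\ge d(vw)+\eps n$. By~\eqref{eq:phibar} and the inequality $(x+y)^p\ge x^p+y^p$ for $x,y\ge0$, this ordering contributes at least $(\eps n)^p/n$ to the difference between the first two sums in~\eqref{eq:key}, taken with $\varphi=\varphi_p$. So there are $o(n^3)$ deficient edges.

If $uvw$ and $uvw'$ are edges, then $N(vw)$ and $N(vw')$ both lie in $R(u,v)$. Hence
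\begin{equation}\label{eq:swap}
|N(vw)\setminus N(vw')|<\eps n\qquad\text{if $uvw,uvw'\in\cH$ and $uvw'$ is not deficient.}
\end{equation}

\medskip\noindent\emph{Step 3: few triples are missing.}
Choose an ordered edge $(x,y,z)$, then $z'\in N(xy)$, and then $y'\in N(xz')$, each uniformly at random. Both $(x,y,z')$ and $(x,y',z')$ are again uniform ordered edges. By Steps~1 and~2, we can fix a large edge $(x,y,z)$ such that, conditionally on this choice, the probability that $xyz'$ or $xy'z'$ is deficient is $o(1)$.

Put $X\coloneqq N(yz)$, $Y\coloneqq N(xz)$ and $Z\coloneqq N(xy)$. These sets are disjoint. For all but $o(n)$ vertices $z'\in Z$ the edge $xyz'$ is not deficient, and then~\eqref{eq:swap} gives
\[
|X\setminus N(yz')|<\eps n\qquad\text{and}\qquad|Y\setminus N(xz')|<\eps n .
\]
Each possible pair $(y',z')$ is chosen with probability at least $n^{-2}$, so only $o(n^2)$ of them give a deficient edge $xy'z'$. Therefore, for all but $(\eps+o(1))n^2$ pairs $(y',z')\in Y\times Z$, both $xyz'$ and $xy'z'$ are non-deficient edges. For such a pair,~\eqref{eq:swap} gives $|N(yz')\setminus N(y'z')|<\eps n$, and so $|X\setminus N(y'z')|<2\eps n$. Fewer than $\eps n$ vertices lie outside $X\cup Y\cup Z$. Adding them to $X$ gives a partition with $|M|\le(4\eps+o(1))n^3$.

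\medskip\noindent\emph{Step 4: the partition is good.}
Letting $\eps\to0$ slowly, we obtain partitions $V_1\cup V_2\cup V_3$ with $n_i\coloneqq|V_i|\ge\lambda n/4$ and $|M|=o(n^3)$. Consider a bad edge $xx'y$, with $x,x'$ in the same part, and a vertex $z$ in the part that it avoids. As $\cH$ is $K_4^{3-}$-free, $xyz$ or $x'yz$ is missing. Each missing triple arises in this way at most $2n$ times. Hence $|B|\cdot\lambda n/4\le2n|M|$, and $|B|=o(n^3)$. Now Fact~\ref{fact:basic} gives
\[
P(n_1,n_2,n_3)+\sum_i\norm{\cH[V_i]}_p=\lambda Q(n_1,n_2,n_3)+\sum_i\lambda n_i^{p+2}+o(n^{p+2}).
\]
Each of the four terms on the left is at most the corresponding term on the right. So each is within $o(n^{p+2})$ of it. It remains to pass to a subsequence on which the ratios $n_i/n$ converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $\mathrm{dist}(\cH)$ be the least number of triples that must be changed to turn $\cH$ into a $\Trec$-construction. Let $\sigma$ be the supremum of $\limsup\mathrm{dist}(\cH)/n^3$ over all near-extremal sequences. We must show that $\sigma=0$. Given such a sequence, pass to a subsequence realizing the upper limit and apply Lemma~\ref{lem:partition}. If $(a,b,c)$ is the resulting optimal triple, then
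\[
\mathrm{dist}(\cH)\le|B|+|M|+\sum_i\mathrm{dist}(\cH[V_i])\le\bigl(\sigma(a^3+b^3+c^3)+o(1)\bigr)n^3 .
\]
Since $a^3+b^3+c^3\le\max\{a,b,c\}\le\rho$, we get $\sigma\le\rho\sigma$. Thus $\sigma=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Let $\cG$ be a $3$-graph and $L$ a graph on the same $n$-set. Write $\cG+L$ for the $3$-graph obtained from $\cG$ by adding a new vertex with link $L$. Then
\begin{equation}\label{eq:add}
\norm{\cG+L}_p=\norm{\cG}_p+f_{\cG}(L)+o(n^q),
\quad\text{where}\quad
f_{\cG}(L)\coloneqq\sum_x d_L(x)^p+p\sum_{xy\in L}d_{\cG}(xy)^{p-1}.
\end{equation}
Changing $o(n^3)$ triples of $\cG$ and $o(n^2)$ pairs of $L$ changes $f_{\cG}(L)$ by $o(n^q)$. We first show that a new vertex can always contribute about $\theta n^q$.

\begin{lemma}\label{lem:lower}
For every near-extremal sequence $\cG$ there are graphs $L$ such that $\cG+L$ is $\Cl$-free and $f_{\cG}(L)\ge(\theta-o(1))n^q$.
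\end{lemma}

\begin{proof}
It suffices to show that, for each fixed $k$, every subsequence has a further subsequence on which we can reach $(\theta(1-\rho^k)-o(1))n^q$. Apply Lemma~\ref{lem:partition} $k$ times, each time inside the third part. With $U_0\coloneqq V(\cG)$, this gives good partitions $U_{i-1}=X_i\cup Y_i\cup U_i$ for $i\in[k]$. Let $L_0\coloneqq\bigcup_iK[X_i,Y_i]$. By Lemma~\ref{lem:opt}~(ii),
\[
f_{\cG}(L_0)=\theta\sum_{i\in[k]}\bigl(|U_{i-1}|^q-|U_i|^q\bigr)+o(n^q)\ge\bigl(\theta(1-\rho^k)-o(1)\bigr)n^q .
\]
We have $|U_k|=\Omega(n)$, and all but $o(n^3)$ triples $uxy$ with $u\in U_k$ and $xy\in L_0$ are edges. So there are $\ell$ vertices of $U_k$ whose links each contain all but $o(n^2)$ edges of $L_0$. Let $L$ be the intersection of $L_0$ with these links. A copy of $\Cl$ through the new vertex of $\cG+L$ would avoid one of the $\ell$ vertices. That vertex could then replace the new one, giving a copy in $\cG$.
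\end{proof}

The next two lemmas prepare the matching upper bound.

\begin{lemma}\label{lem:link}
Let $\cG$ be near-extremal with a good partition $V_1\cup V_2\cup V_3$, and let $\cG+L$ be $\Cl$-free. After passing to a subsequence, renumbering the parts and deleting $o(n^2)$ edges of $L$, there are $X\subseteq V_1$ and $Y\subseteq V_2$ such that every edge of $L$ joins $X$ to $Y$ or lies inside one of $V_1\setminus X$, $V_2\setminus Y$, $V_3$.
\end{lemma}

\begin{proof}
Let $v$ be the new vertex. Call a sequence $v_1,\dots,v_\ell$ containing $v$ once a \textbf{candidate} if each consecutive triple of $v_1,\dots,v_\ell,v_1$ is transversal or is an edge through $v$. A candidate must repeat a vertex or use a missing triple, since otherwise it is a copy of $\Cl$. Hence there are only $o(n^{\ell-1})$ candidates.

Suppose that $L$ has $\Omega(n^2)$ edges between $V_1$ and $V_2$, and also between $V_1$ and $V_3$. Put $v_1=v$. Let $v_2,v_3,\dots,v_\ell$ visit the parts cyclically, in the order $V_1,V_2,V_3$ if $\ell\equiv2\pmod3$, and in the order $V_2,V_1,V_3$ if $\ell\equiv1\pmod3$. Then $v_2v_3$ lies between $V_1$ and $V_2$, and $v_{\ell-1}v_\ell$ lies between $V_1$ and $V_3$. Choosing these two pairs in $L$ gives $\Omega(n^{\ell-1})$ candidates, a contradiction. So, after passing to a subsequence and renumbering, only $o(n^2)$ edges of $L$ join $V_3$ to $V_1\cup V_2$.

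Fix $\gamma>0$. Let $X$ consist of the vertices of $V_1$ with at least $\gamma n$ $L$-neighbors in $V_2$, and define $Y\subseteq V_2$ symmetrically. Let $X'$ consist of the vertices of $X$ with at least $\gamma n$ $L$-neighbors in $V_1$. Suppose that $|X'|=\Omega(n)$ along a subsequence. By the Cauchy--Schwarz inequality, $L$ has $\Omega(n^3)$ paths $xyx''$ with $x,x''\in X'$ and $y\in V_2$. They extend to $\Omega(n^4)$ paths $x'xyx''$ with $x'\in V_1$.
\begin{itemize}
\item If $\ell\equiv2\pmod3$, start with $x',v,x,y$ and continue cyclically through $V_3,V_1,V_2$.
\item If $\ell\equiv1\pmod3$, start with $x',x,v,y,x''$ and continue cyclically through $V_3,V_2,V_1$.
\end{itemize}
In both cases $v_{\ell-1}v_\ell x'$ is transversal, and we again get $\Omega(n^{\ell-1})$ candidates. Hence $|X'|=o(n)$, and the same argument applies to $Y$. It follows that at most $(3\gamma+o(1))n^2$ edges of $L$ violate the conclusion. Now let $\gamma\to0$ slowly.
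\end{proof}

\begin{lemma}\label{lem:analytic}
Let $(a,b,c)$ be optimal, and put $g(x,y)\coloneqq xy^p+x^py+pxyc^{p-1}$. For $0\le x\le\bar x\le a$ and $0\le y\le\bar y\le b$,
\begin{equation}\label{eq:analytic}
g(x,y)+\theta\Bigl(a^q-\bar x^q+b^q-\bar y^q+(c+\bar x-x+\bar y-y)^q\Bigr)\le\theta .
\end{equation}
If $(x,y)=(\bar x,\bar y)\ne(a,b)$, then the inequality is strict.
\end{lemma}

\begin{proof}
Let $0<t\le a$. By Lemma~\ref{lem:opt}~(ii) for the triple $(b,c,a)$,
\[
c\,\partial_1g(t,b)=cb^p+pbct^{p-1}+pbc^p\ge(t/a)^p\,\theta(1-a^q).
\]
Also $1-a^2=(b+c)(2a+b+c)>2c(a+b)$, so
\[
1-a^q=q\int_a^1\tau^p\,d\tau\ge qa^{p-1}\frac{1-a^2}2>qa^{p-1}c(a+b).
\]
Hence $\partial_1g(t,b)>q\theta t^p(a+b)/a$. Integrating over $[x,a]$ and using $g(x,b)\ge g(x,y)$, we get
\[
\theta(a^q-x^q)\le\frac a{a+b}\bigl(g(a,b)-g(x,y)\bigr),
\]
with strict inequality if $x<a$. Add the symmetric bound for $\theta(b^q-y^q)$. Since $g(a,b)=\theta(1-c^q)$, this proves both claims when $(x,y)=(\bar x,\bar y)$.

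For fixed $\bar x,\bar y$, the left side of~\eqref{eq:analytic} is convex in $x$ and in $y$ separately. So it remains to treat the case $xy=0$. Then $g(x,y)=0$, and the bracket is at most $a^q-\bar x^q+b^q-\bar y^q+(c+\bar x+\bar y)^q$. This expression is non-decreasing in $\bar x$ and $\bar y$, and it equals $1$ at $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cG$ be near-extremal, and let $\cG+L$ be $\Cl$-free.
\begin{enumerate}
\item If $L$ has $\xi n$ isolated vertices, then $f_{\cG}(L)\le(\theta(1-\xi^q)+o(1))n^q$.
\item Suppose that $f_{\cG}(L)\ge(\theta-o(1))n^q$ and that $V_1\cup V_2\cup V_3$ is a good partition. Then $L$ differs in $o(n^2)$ pairs from $L[V_i]\cup K[V_j,V_k]$ for some $\{i,j,k\}=[3]$, which may depend on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\ge0$ be least such that $f_{\cG}(L)\le(\theta(1-\xi^q)+\sigma+o(1))n^q$ for all sequences $(\cG,L)$ as in the lemma. It is finite because $f_{\cG}(L)\le(1+p)n^q$.

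In both parts we may pass to subsequences. So assume that there is a good partition with limit $(a,b,c)$, and that $L$ has the form given by Lemma~\ref{lem:link}. (Deleting edges of $L$ can only increase $\xi$.) Remove the isolated vertices of $L$ from $X$ and $Y$. We may also assume that
\begin{itemize}
\item $|X|/n\to x$ and $|Y|/n\to y$,
\item $V_i$ contains $(\xi_i+o(1))n$ isolated vertices of $L$, and
\item $(\mu+o(1))n^2$ pairs of $K[X,Y]$ are absent from $L$.
\end{itemize}
Up to an error $o(n^q)$, we can compute $f_{\cG}(L)$ as if $B=M=\emptyset$. It then splits into the contribution of the edges between $X$ and $Y$ and the three terms $f_{\cG[V_i]}(L[V_i])$. The definition of $\sigma$ applies to these three terms. The vertices of $X$ are isolated in $L[V_1]$, and those of $Y$ are isolated in $L[V_2]$. Since $a^q+b^q+c^q\le\rho$, we obtain
\begin{equation}\label{eq:split}
\begin{split}
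\frac{f_{\cG}(L)}{n^q}\le{}&g(x,y)-p\mu c^{p-1}+\rho\sigma+o(1)\\
&+\theta\bigl(a^q-(x+\xi_1)^q+b^q-(y+\xi_2)^q+c^q-\xi_3^q\bigr).
\end{split}
\end{equation}
Apply Lemma~\ref{lem:analytic} with $\bar x=x+\xi_1$ and $\bar y=y+\xi_2$. This gives
\begin{align*}
\frac{f_{\cG}(L)}{n^q}&\le\theta\bigl(1-(c+\xi_1+\xi_2)^q+c^q-\xi_3^q\bigr)+\rho\sigma+o(1)\\
&\le\theta\bigl(1-(\xi_1+\xi_2+\xi_3)^q\bigr)+\rho\sigma+o(1).
\end{align*}
The second step holds because $\xi_3\le c$ and $t\mapsto(t+\xi_1+\xi_2)^q-t^q$ is non-decreasing. Thus $\sigma\le\rho\sigma$, so $\sigma=0$. This proves~(i).

Under the assumption of~(ii), inequality~\eqref{eq:split} now yields
\[
\theta+p\mu c^{p-1}\le g(x,y)+\theta(a^q-x^q+b^q-y^q+c^q).
\]
By Lemma~\ref{lem:analytic}, this forces $(x,y)=(a,b)$ and $\mu=0$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take any sequence $\cH$ of extremal $3$-graphs with $n\to\infty$. It suffices to show that the conclusion holds along a subsequence. By Theorem~\ref{thm:main}~(i) and Lemma~\ref{lem:partition}, we may assume that there is a good partition $V_1\cup V_2\cup V_3$.

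\medskip\noindent\emph{Step 1: every vertex lies in few missing triples.}
Choose any vertex $v$ in each member of the sequence. Then $\cH-v$ is near-extremal and inherits the good partition. By extremality,~\eqref{eq:add} and Lemma~\ref{lem:lower}, we have $f_{\cH-v}(L_{\cH}(v))\ge(\theta-o(1))n^q$. So Lemma~\ref{lem:upper}~(ii) applies to $L_{\cH}(v)$ and gives an index $i=i(v)$. As the choice of $v$ was arbitrary, the error $o(n^2)$ is uniform over all vertices.

A vertex $v\notin V_{i(v)}$ lies in $\Omega(n^2)$ missing triples, so there are only $o(n)$ such vertices. Move each of them to $V_{i(v)}$. The partition remains good, and now every vertex lies in $o(n^2)$ missing triples.

\medskip\noindent\emph{Step 2: $B=M=\emptyset$.}
Call a pair that meets two parts \textbf{poor} if it forms a missing triple with at least half of the vertices of the third part. There are $O(|M|/n)$ poor pairs, and each vertex lies in $o(n)$ of them.

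Let $xx'y$ be a bad edge, say with $x,x'\in V_1$ and $y\in V_2$. Suppose that $x'y$ is not poor. Put
\[
(v_1,v_2,v_3)\coloneqq
\begin{cases}(x,x',y)&\text{if }\ell\equiv1\pmod3,\\(x,y,x')&\text{if }\ell\equiv2\pmod3.\end{cases}
\]
Choose $v_4$ from $V_3$, and for $5\le j\le\ell$ choose $v_j$ from the part containing $v_{j-3}$, all uniformly and independently. Every consecutive triple of $v_2,\dots,v_\ell,v_1$ is transversal. The triple $v_2v_3v_4$ is missing with probability at most $1/2$. Each later triple has at least two random vertices, so by Step~1 it is missing with probability $o(1)$. A vertex is repeated with probability $o(1)$. Hence $\cH$ contains $\Cl$, a contradiction.

Thus $x'y$ is poor, and by symmetry so is $xy$. Every bad edge is therefore the union of two intersecting poor pairs, and so $|B|\le o(1)\cdot|M|$.

The $3$-graph $\cH'\coloneqq(\cH\setminus B)\cup M$ is $\Cl$-free by Fact~\ref{fact:basic}. Consider a pair between $V_1$ and $V_2$ that lies in $k$ missing triples. When $M$ is added to $\cH\setminus B$, its contribution grows by $|V_3|^p-(|V_3|-k)^p\ge k|V_3|^{p-1}$. Hence
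\[
0\ge\norm{\cH'}_p-\norm{\cH}_p\ge|V_3|^{p-1}|M|-3pn^{p-1}|B|\ge\Omega(n^{p-1})\,|M| .
\]
So $M=\emptyset$, and then $B=\emptyset$. Each $\cH[V_i]$ is extremal, since otherwise we could replace it by a better $3$-graph.

This proves the structural statement for all $n$ beyond some $n_0$. Choose $C$ such that $\ex(n,\Cl)\le Cn$ for $n\le n_0$. Induction on $n$ then gives $\ex(n,\Cl)\le t_p(n)+Cn$ for all $n$.

\medskip\noindent\emph{Step 3: the parts are balanced when $2\le p\le3$.}
Let $E(n)\coloneqq\lambda n^{p+2}-\ex(n,\Cl)$. Since $P\le\lambda Q$, induction gives $t_p(n)\le\lambda n^{p+2}$, and so $E(n)\ge-Cn$. For all positive integers $n_1,n_2,n_3$ with sum $n$, Fact~\ref{fact:basic} gives
\begin{equation}\label{eq:E}
E(n)\le(\lambda Q-P)(n_1,n_2,n_3)+\sum_iE(n_i),
\end{equation}
with equality for the part sizes of $\cH$. Put $m\coloneqq n/3$ and $S\coloneqq\sum_i(n_i-m)^2$. By Lemma~\ref{lem:opt}~(iv), the parts of $\cH$ have size $(1+o(1))m$. For such sizes, Taylor expansion at $(m,m,m)$ gives
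\[
(\lambda Q-P)(n_1,n_2,n_3)=(\kappa+o(1))\,m^pS,
\]
where
\[
\kappa\coloneqq\frac32-\binom{p-1}2-\lambda\binom{p+2}2\ge\frac32-1-\frac{10}{26}>0 .
\]
For the balanced partition, $S$ takes a value $S_0\le2/3$. Applying~\eqref{eq:E} to balanced partitions shows by induction that $A\coloneqq\limsup E(n)/n^p$ is finite. It also shows that $3^pA\le2\kappa/3+3A$, so $A\le\kappa/9$. One more application gives
\[
E(n)\le\bigl(\kappa(S_0+1/3)+o(1)\bigr)m^p .
\]
Every unbalanced partition has $S\ge S_0+2$. If the partition of $\cH$ were unbalanced, equality in~\eqref{eq:E} would give $E(n)\ge(\kappa(S_0+2)-o(1))m^p$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $p\ge2$ we have $\ex(n,\Cl)=t_p(n)+\Theta(n)$. As observed in~\cite{LMP24} for $p=1$, the smallest parts of the construction can be improved. Here are the details. In a large $\Trec$-construction of maximum norm, the sizes of the three parts satisfy $P/Q=\lambda-o(1)$. By Lemma~\ref{lem:opt}~(i), each part has linear size. Iterating, we find $\Omega(n)$ disjoint parts with at least four vertices. Each of them contains a minimal such part, whose size $m$ lies between $4$ and $9$. Its norm is at most
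\[
(m-2)^{p-2}t_2(m)\le(m-2)^{p-2}\,\frac{m^4}{26}<(m-1)(m-2)^p .
\]
The $3$-graph of all triples through one vertex of an $m$-set is $\Cl$-free and has norm at least $(m-1)(m-2)^p$. Substituting it into these parts gains $\Omega(n)$.

This improvement is unavailable when $K_4^{3-}$ is also forbidden. Lemma~\ref{lem:finite} shows that $\ex(n,\cF)=t_p(n)=\lambda_p(n^{p+2}-n)$ when $n$ is a power of $3$ and $p\le p_*$. We have not settled the remaining cases. For $p=1$, the following question was raised in~\cite{LMP24}.

\begin{problem}
Is $\ex(n,\{K_4^{3-},C_5^{3-}\})=t_p(n)$ for all $n$ and all $p\ge1$?
\end{problem}

The definition of $\norm{\cH}_p$ also makes sense for $0<p<1$. In that range $\varphi_p$ is concave, so Proposition~\ref{prop:key} does not apply to it.

\begin{problem}
Is $\pi_{\ell_p}(\Cl)=1/(3^{p+1}-1)$ for $0<p<1$ and all $\ell\ge5$ with $3\nmid\ell$?
\end{problem}

\end{document}
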